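\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[The lowest Robin eigenvalue and the inradius]{On the lowest Robin eigenvalue of convex domains: a proof by comparison with half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with better constants, of Kova\v{r}\'{\i}k's two-sided estimate on the lowest Robin eigenvalue of a convex domain in terms of the inradius. The lower bound is obtained by comparison with an exponential attached to a single supporting hyperplane. The distance to the boundary is never differentiated.
\end{abstract}

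\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain with surface measure $d\nu$, and let $\sigma\geq 0$ be an integrable function on $\partial\Omega$. The lowest eigenvalue of the Robin Laplacian is given by
\begin{equation}\label{lambda}
\lambda_1(\sigma,\Omega)=\inf_{0\neq u\in H^1(\Omega)}
\frac{\int_\Omega|\nabla u|^2\,dx+\int_{\partial\Omega}\sigma\,u^2\,d\nu}{\int_\Omega u^2\,dx}.
\end{equation}
For convex $\Omega$ with inradius $R_\Omega$ and for constant $\sigma>0$, Kova\v{r}\'{\i}k \cite[Thm.~4.4]{ko} proved that
\begin{equation}\label{kovarik}
\frac14\,\frac{\sigma}{R_\Omega(1+\sigma R_\Omega)}\ \leq\ \lambda_1(\sigma,\Omega)\ \leq\ 2K_N\,\frac{\sigma}{R_\Omega(1+\sigma R_\Omega)},
\end{equation}
where $K_N$ is the first Dirichlet eigenvalue of the unit ball. This is the Robin counterpart of the inradius bounds of Hersch and Protter \cite{he,pr}.

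In \cite{ko} the upper bound is deduced from estimates for an optimising problem in $\sigma$ and from the Li--Yau inequality. The lower bound comes from a family of Hardy inequalities, an approach developed further in \cite[App.~A]{fls}. The sharp lower bound is due to Savo \cite{sa}, who compared smooth mean-convex domains with an interval of length $2R_\Omega$; see \cite{lw,dp} for nonlinear versions. The proofs of the lower bound in \cite{ko,fls,sa} share one technical core. They show that the Laplacian of the distance $\delta$ to the boundary is a non-positive measure, and then integrate by parts against a function of $\delta$ up to the boundary.

Our purpose is to prove \eqref{kovarik} without this step, see Theorem \ref{thm-convex}. For the lower bound we need only that each point of $\Omega$ lies within distance $R_\Omega$ of a supporting hyperplane. Green's formula is applied to the smooth function $e^{-\ell}$, with $\ell$ affine, so that neither the singular set of $\delta$ nor an approximation of $\Omega$ enters. The upper bound is the sum of two test function estimates. Our constants improve those in \eqref{kovarik}, although the lower bound remains weaker than Savo's.

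The proof is contained in Sections \ref{s-prelim} and \ref{s-convex}. Section \ref{s-optim} is an independent supplement. It treats the optimising problem of \cite[Thm.~3.3]{ko} by a direct minimisation, and makes explicit the regularity condition on which that result depends.

\section{\bf Preliminaries}\label{s-prelim}

\begin{assumption}
The set $\Omega$ is a bounded connected open set with Lipschitz boundary, and all functions are real-valued.
\end{assumption}

\noindent Every bounded convex domain is of this kind. We denote by $n$ the outer unit normal, and omit $dx$ and $d\nu$ from the integrals. We use the following textbook facts. The imbedding $H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact, and the trace $H^1(\Omega)\to L^2(\partial\Omega)$ is bounded. If $u\in H^1(\Omega)$, then $u_+=\max\{u,0\}$ belongs to $H^1(\Omega)$, its gradient is $\mathbf 1_{\{u>0\}}\nabla u$, and its trace is the positive part of the trace of $u$.

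For constant $\sigma>0$ we put
$$
a[u,\phi]=\int_\Omega\nabla u\cdot\nabla\phi+\sigma\int_{\partial\Omega}u\,\phi,
\qquad
b[u,\phi]=a[u,\phi]+\int_\Omega u\,\phi .
$$
The form $b$ is a scalar product on $H^1(\Omega)$ equivalent to the usual one.

\begin{lemma}\label{lem-min}
Let $\sigma>0$ be constant. There is a non-zero function $0\leq\psi\in H^1(\Omega)$ such that
\begin{equation}\label{euler}
a[\psi,\phi]=\lambda_1(\sigma,\Omega)\int_\Omega\psi\,\phi\qquad\forall\ \phi\in H^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
A normalised minimising sequence in \eqref{lambda} has a subsequence converging weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. By weak lower semicontinuity the limit is a minimiser, and so is its modulus $\psi$. The first variation at $\psi$ gives \eqref{euler}.
\end{proof}

\section{\bf Estimates on $\lambda_1(\sigma,\Omega)$}\label{s-convex}

In this section $\sigma>0$ is constant, and $R_\Omega=\max_{x\in\Omega}\operatorname{dist}(x,\partial\Omega)$. The Riesz representation theorem provides a function $v\in H^1(\Omega)$ with
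\begin{equation}\label{def-v}
b[v,\phi]=\sigma\int_{\partial\Omega}\phi\qquad\forall\ \phi\in H^1(\Omega).
\end{equation}
Thus $v$ is the weak solution of $\Delta v=v$ in $\Omega$, $\partial_nv+\sigma v=\sigma$ on $\partial\Omega$. In particular, it is continuous inside $\Omega$.

\begin{lemma}\label{lem-v}
If $\Omega$ is convex and $R_\Omega=1$, then $v\geq\dfrac1e\,\dfrac{\sigma}{1+\sigma}$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$. Take a supporting hyperplane of $\Omega$ at a boundary point nearest to $x_0$, and let $\ell$ be the signed distance to this hyperplane. Then $\ell$ is affine, $|\nabla\ell|=1$, $\ell\geq0$ on $\overline\Omega$, and $\ell(x_0)\leq1$. The function
$$
h=\frac{\sigma}{1+\sigma}\,e^{-\ell}
$$
satisfies $\Delta h=h$ and $|\nabla h|=h$. Hence $\partial_nh+\sigma h\leq(1+\sigma)h\leq\sigma$ on $\partial\Omega$, and Green's formula gives
$$
b[h,\phi]=\int_{\partial\Omega}(\partial_nh+\sigma h)\,\phi\ \leq\ \sigma\int_{\partial\Omega}\phi=b[v,\phi]
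\qquad\text{for }\ 0\leq\phi\in H^1(\Omega).
$$
For $\phi=(h-v)_+$ this reads $b[\phi,\phi]=b[h-v,\phi]\leq0$, so $\phi=0$. Therefore $v(x_0)\geq h(x_0)\geq e^{-1}\sigma/(1+\sigma)$.
\end{proof}

\begin{theorem}\label{thm-convex}
For every bounded convex domain $\Omega\subset\R^N$ and every constant $\sigma>0$,
\begin{equation}\label{main}
\frac1e\,\frac{\sigma}{R_\Omega(1+\sigma R_\Omega)}\ \leq\ \lambda_1(\sigma,\Omega)\ \leq\ \frac32\,K_N\,\frac{\sigma}{R_\Omega(1+\sigma R_\Omega)}.
\end{equation}
In particular, \eqref{kovarik} holds.
\end{theorem}

\begin{proof}
Since $\lambda_1(\sigma,\Omega)=R^{-2}\lambda_1(\sigma R,R^{-1}\Omega)$ for all $R>0$, we may assume that $R_\Omega=1$. After a translation, $\Omega$ contains the unit ball $B$ centred at the origin. Write $\lambda=\lambda_1(\sigma,\Omega)\geq 0$.

\smallskip

\noindent\emph{Lower bound.} We use \eqref{euler} with $\phi=1$, then \eqref{def-v} with $\phi=\psi$, then \eqref{euler} with $\phi=v$, and finally Lemma \ref{lem-v}:
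$$
\lambda\int_\Omega\psi=\sigma\int_{\partial\Omega}\psi=b[v,\psi]=(\lambda+1)\int_\Omega v\,\psi\ \geq\ \frac1e\,\frac{\sigma}{1+\sigma}\int_\Omega\psi .
$$
Division by $\int_\Omega\psi>0$ gives the lower bound.

\smallskip

\noindent\emph{Upper bound.} Almost every tangent hyperplane of $\partial\Omega$ is a supporting hyperplane and misses $B$. Hence $x\cdot n\geq1$ a.e.\ on $\partial\Omega$, and $|\partial\Omega|\leq\int_{\partial\Omega}x\cdot n=N|\Omega|$. Let $\varphi\geq0$ be the first Dirichlet eigenfunction of $B$, extended by zero. Testing \eqref{lambda} with $1$ and with $\varphi$ we get $\lambda\leq N\sigma$ and $\lambda\leq K_N$, so that
$$
(1+\sigma)\,\lambda\ \leq\ (N+K_N)\,\sigma .
$$
It remains to note that $N\leq K_N/2$, because
$$
2N\int_B\varphi=\int_B\nabla(1-|x|^2)\cdot\nabla\varphi=K_N\int_B(1-|x|^2)\,\varphi\ \leq\ K_N\int_B\varphi .\qedhere
$$
\end{proof}

\begin{remark}
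The tools used above are classical. Pairing a comparison function with the ground state goes back to Barta \cite{ba}. The function $1-v$ is the resolvent of the Robin Laplacian at $-1$ applied to the constant $1$, so the lower bound is a shifted form of the familiar estimate by the supremum of the torsion function, see \cite{bb}. The link between solutions of $\Delta v=k^2v$ and the distance to the boundary is known from Varadhan's work \cite{va}. The two test functions in the upper bound are the standard ones, and the inequality $R_\Omega|\partial\Omega|\leq N|\Omega|$ is obtained from the divergence theorem as in \cite{ko}. The point of the present proof is the shift: it makes $e^{-\ell}$ a barrier on the whole of $\Omega$, so the hyperplanes can be treated one at a time. We have not found this argument for \eqref{kovarik} in the literature.
\end{remark}

\begin{remark}
Lemma \ref{lem-v} uses convexity only to place $\Omega$ on one side of a hyperplane near $x_0$. The lower bound in \eqref{main} therefore holds for every bounded Lipschitz domain, provided $R_\Omega$ is replaced by the inradius of its convex hull.
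\end{remark}

\section{\bf The optimising problem}\label{s-optim}

We now drop convexity and let $\sigma$ vary. Fix $m>0$ and a closed set $\Gamma\subseteq\partial\Omega$ with $\nu(\Gamma)>0$. Let $\Sigma_m$ consist of the non-negative $\sigma\in L^1(\partial\Omega)$ which are supported in $\Gamma$ and have integral $m$. Let $-\Delta_D^\Gamma$ be the operator of the form $\int_\Omega|\nabla u|^2$ on $\{u\in H^1(\Omega):u=0\text{ a.e.\ on }\Gamma\}$. We denote by $E_1>0$ its lowest eigenvalue and by $\varphi_1\geq0$ a corresponding eigenfunction. Following \cite{ko}, for $0<\xi<E_1$ we set
$$
U_\xi=(-\Delta_D^\Gamma-\xi)^{-1}1,\qquad F(\xi)=\xi^2\int_\Omega U_\xi+\xi\,|\Omega| .
$$
By the spectral theorem $F$ is strictly increasing. We write $\partial_nU_\xi\in L^1(\partial\Omega)$ if there is an integrable function, necessarily unique, such that
$$
\int_{\partial\Omega}\phi\,\partial_nU_\xi=\int_\Omega\big(\nabla U_\xi\cdot\nabla\phi+\phi\,\Delta U_\xi\big)\qquad\forall\ \phi\in H^1(\Omega)\cap L^\infty(\Omega).
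$$

\begin{theorem}\label{thm-sup}
The equation $F(\xi)=m$ has a unique root $\xi\in(0,E_1)$, and $\lambda_1(\sigma,\Omega)\leq\xi$ for all $\sigma\in\Sigma_m$. Equality holds for some $\sigma\in\Sigma_m$ if and only if $\partial_nU_\xi\in L^1(\partial\Omega)$. In that case $\sigma=-\xi\,\partial_nU_\xi$ is the only maximiser.
\end{theorem}

\begin{remark}
In \cite{ko} the integrability of $\partial_nU_\xi$ is deduced from $U_\xi\in H^2(\Omega)$. This regularity can fail at re-entrant corners and where the boundary condition changes type, see \cite{gr}. We therefore keep integrability as an explicit condition, and we do not prove it for general $\Gamma$. For $\Gamma=\partial\Omega$ it always holds: by a theorem of Ne\v{c}as \cite[Thm.~4.24]{ml}, on a bounded Lipschitz domain every $U\in H_0^1(\Omega)$ with $\Delta U\in L^2(\Omega)$ has $\partial_nU\in L^2(\partial\Omega)$. The idea of looking for a ground state which is constant on $\Gamma$ is taken from \cite{ko}; see also \cite{dgk,ek}.
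\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-sup}]
Let $W$ be the closed subspace of those $w\in H^1(\Omega)$ which equal a constant $w_\Gamma$ a.e.\ on $\Gamma$, and define
$$
\xi=\min_{0\neq w\in W}\frac{\int_\Omega|\nabla w|^2+m\,w_\Gamma^2}{\int_\Omega w^2}.
$$
On $W$ the quotient \eqref{lambda} coincides with this one for every $\sigma\in\Sigma_m$, so $\lambda_1(\sigma,\Omega)\leq\xi$. As in Lemma \ref{lem-min}, there is a minimiser $u\geq0$. The numerator vanishes only at $w=0$, hence $\xi>0$. Moreover $u\geq u_\Gamma$, since otherwise $\max\{u,u_\Gamma\}$ would have a smaller quotient. The first variation gives
$$
L(\phi):=\xi\int_\Omega u\,\phi-\int_\Omega\nabla u\cdot\nabla\phi=m\,u_\Gamma\,\phi_\Gamma\qquad\forall\ \phi\in W .
$$
The choice $\phi=1$ yields $m\,u_\Gamma=\xi\int_\Omega u>0$, and we normalise $u_\Gamma=1$. The choice $\phi=\varphi_1$ yields $(E_1-\xi)\int_\Omega(u-1)\varphi_1=\xi\int_\Omega\varphi_1>0$, so $\xi<E_1$. Taking all $\phi$ with $\phi_\Gamma=0$ we find $u=1+\xi U_\xi$, and thus $F(\xi)=\xi\int_\Omega u=m$.

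If $\sigma\in\Sigma_m$ and $\lambda_1(\sigma,\Omega)=\xi$, then $u$ is a minimiser in \eqref{lambda}, whence
\begin{equation}\label{flux}
L(\phi)=\int_{\partial\Omega}\sigma\,\phi\qquad\forall\ \phi\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
This says precisely that $\partial_nU_\xi\in L^1(\partial\Omega)$ and $\sigma=-\xi\,\partial_nU_\xi$.

Conversely, let $\sigma\in L^1(\partial\Omega)$ satisfy \eqref{flux}. Since $L(\phi)=m\phi_\Gamma$ on $W$, the function $\sigma$ has integral $m$ and vanishes a.e.\ outside $\Gamma$. To determine its sign put $J[f]=\int_\Omega(|\nabla f|^2-\xi f^2)$. For $\phi\in H^1(\Omega)$ with $0\leq\phi\leq1$ and for $0<t\leq1$ we have $u-t\phi\geq0$, and $w=\max\{u-t\phi,1\}$ lies in $W$ with $w_\Gamma=1$. Therefore
$$
J[u]+2t\,L(\phi)+t^2J[\phi]=J[u-t\phi]\ \geq\ J[w]\ \geq\ -m=J[u].
$$
Letting $t\to0$ we get $L(\phi)\geq0$, so $\sigma\geq0$ and $\sigma\in\Sigma_m$. Finally we apply Picone's classical argument. If $f\in H^1(\Omega)$ is bounded, then $\phi=f^2/u$ is admissible in \eqref{flux} because $u\geq1$, and
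$$
J[f]+\int_{\partial\Omega}\sigma f^2=J[f]+L(f^2/u)=\int_\Omega\Big|\nabla f-\frac fu\,\nabla u\Big|^2\ \geq\ 0 .
$$
By truncation and monotone convergence the left hand side is non-negative for all $f\in H^1(\Omega)$. Hence $\lambda_1(\sigma,\Omega)\geq\xi$.
\end{proof}

\end{document}
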